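\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\CV{\mathcal{V}}
\def\D{\mathcal{D}}
\def\vac{\mathbf{1}}
\def\id{\mathrm{id}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Structure of cocommutative vertex bialgebras]
{A short proof of the structure theorem for cocommutative vertex bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B69, 16T10, 16T15}
\keywords{Vertex bialgebra, vertex Lie algebra, coderivation, Milnor--Moore theorem.}

\begin{abstract}
Let $V=\oplus_{g\in G(V)}V_g$ be the decomposition of a cocommutative vertex bialgebra into
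connected components. Han, Li and Xiao proved that $V_{\vac}$ is a vertex subbialgebra isomorphic
to the enveloping vertex bialgebra $\CV_{P(V)}$ of the primitive elements, and that every $V_g$ is a
$V_{\vac}$-module. We give a short elementary proof, based on the fact that the modes of a primitive
element are coderivations. The module statement follows at once, and a single formula for iterated
coproducts gives both the injectivity and the surjectivity of $\CV_{P(V)}\to V_{\vac}$.
The proof uses neither the Poincar\'e--Birkhoff--Witt theorem nor the theory of cofree coalgebras.
\end{abstract}

\maketitle

\section{Introduction}

Vertex Lie algebras \cite{P}, also known as Lie conformal algebras \cite{Kac}, are related to vertex
algebras much as Lie algebras are related to associative algebras. In particular, a vertex Lie algebra
$C$ has an enveloping vertex algebra $\CV_C$. Li \cite{L} introduced vertex bialgebras and showed that
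$\CV_C$ is one, with the elements of $C$ primitive. This raises the question of a vertex analogue of
the theorem of Cartier, Kostant and Milnor--Moore on cocommutative Hopf algebras
(see \cite{MM}, \cite{M}, \cite{Sw}).

Boyallian and Guzm\'an \cite[Theorem 3.5]{BG} obtained such an analogue for connected vertex
bialgebras. The general result is the main theorem of Han, Li and Xiao \cite[Theorem 4.13]{HLX}. It
concerns a cocommutative vertex bialgebra $V$, with group-like elements $G(V)$, primitive elements
$P(V)$ and connected components $V_g$ for $g\in G(V)$. It asserts that $V_{\vac}$ is the vertex
subalgebra generated by $P(V)$, that it is isomorphic to $\CV_{P(V)}$ as a vertex bialgebra, and that
each $V_g$ is a $V_{\vac}$-submodule of $V$. The theorem has since been used in the study of
Donaldson--Thomas invariants and cohomological Hall algebras \cite{DM}, \cite{JKL}.

Both of these proofs identify $\CV_{P(V)}$, as a coalgebra, with the enveloping algebra of an ordinary
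Lie algebra, and then appeal to classical Hopf algebra theory. In \cite{HLX}, the
Poincar\'e--Birkhoff--Witt (P-B-W) theorem identifies this coalgebra with a cofree connected
cocommutative coalgebra, and Sweedler's theorem on morphisms out of such coalgebras
\cite[Theorem 12.2.6]{Sw} gives the isomorphism. The module statement needs a second enveloping algebra,
whose action on $V$ is shown to be a coalgebra morphism, and the theorems that tensor products and images
of connected coalgebras are connected. In \cite{BG}, injectivity comes from the equality
$P(U(\mathfrak g))=\mathfrak g$ and the criterion \cite[Lemma 5.3.3]{M}. For surjectivity the reader is
referred to the proof of \cite[Theorem 5.6.5]{M}, which works with a P-B-W basis.
(We have not been able to consult the later paper \cite{XH} on the connected case.)

Here we prove the whole theorem (Theorem \ref{main}) without any of these tools. From coalgebra theory we
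quote only local finiteness and the decomposition into connected components. About $\CV_C$ we quote only
its existence and universal property.

The argument starts from the identity
$\Delta a_m=(a_m\otimes \id+\id\otimes a_m)\Delta$ for $a\in P(V)$, which says that the modes $a_m$ are
coderivations. A coderivation cannot move one connected component into another, and this gives the module
statement. Next, let $\delta_n:V\to V^{\otimes n}$ be the reduced iterated coproduct. The Leibniz rule gives
\begin{align}\label{intro-formula}
\delta_n\big(a^1_{-1}\cdots a^n_{-1}\vac\big)
=\sum_{\sigma\in S_n}a^{\sigma(1)}\otimes\cdots\otimes a^{\sigma(n)}
\quad\text{for }a^1,\dots,a^n\in P(V),
\end{align}
and shows that $\delta_n$ kills shorter monomials. In characteristic zero, symmetrization is a bijection
from a symmetric power onto the symmetric tensors. Its injectivity makes $\CV_{P(V)}\to V_{\vac}$
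injective, and its surjectivity makes this map surjective.

The ingredients have classical sources. Comparing the last nonzero reduced coproduct of an element with
that of a product of primitive elements is a standard way to prove the Milnor--Moore theorem. We follow
the form found in \cite[Th\'eor\`eme 17]{F} and \cite{Cat}. For joint treatments of the Milnor--Moore and
P-B-W theorems, see \cite[Appendix B]{Q} and \cite{Car}, and for a nonassociative version see \cite{PI}.
Lemma \ref{stable} is dual to the fact that derivations kill central idempotents. The identity for
$\Delta a_m$ itself appears in the computations of \cite{HLX}. Our contribution is to observe that the
classical argument needs only coderivations and no product. It can therefore be run directly on the modes,
where it yields both halves of the isomorphism together.

Section 2 contains three lemmas on coalgebras. In Section 3 we recall $\CV_C$ and describe a spanning set.
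In Section 4 we prove the theorem, and then deduce the equivalence of categories and the description of $V$
when $G(V)$ is a central group.

All vector spaces are over $\C$, and $\N$ denotes the set of nonnegative integers.

\section{Preliminaries}

Let $(M,\Delta,\varepsilon)$ be a coalgebra. By the counit axiom, $\Delta$ is injective. An element $g$ is
\emph{group-like} if $\Delta(g)=g\otimes g$ and $\varepsilon(g)=1$, and $G(M)$ is the set of such elements.
A coalgebra is \emph{connected} if it has exactly one simple subcoalgebra and this is one-dimensional.
For $g\in G(M)$, the \emph{connected component} $M_g$ is the largest connected subcoalgebra containing $g$.

We use two foundational facts (see \cite[Chapter 2]{Abe} or \cite[Chapters II and VIII]{Sw}).

\begin{theo}\label{classical}
(1) Every finite subset of a coalgebra lies in a finite-dimensional subcoalgebra.

(2) A cocommutative coalgebra $M$ over $\C$ satisfies $M=\oplus_{g\in G(M)}M_g$.
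\end{theo}

A \emph{coderivation} of $M$ is a linear operator $d$ such that
$\Delta d=(d\otimes\id+\id\otimes d)\Delta$.

\begin{lemm}\label{stable}
A coderivation $d$ of a cocommutative coalgebra $M$ preserves every $M_g$.
\end{lemm}

\begin{proof}
Let $v\in M_g$ and write $dv=\sum_h w_h$ with $w_h\in M_h$. The component of $\Delta(dv)$ in
$M_h\otimes M_h$ is $\Delta(w_h)$. Since $\Delta(dv)\in M\otimes M_g+M_g\otimes M$, this component is zero
for $h\ne g$, and then $w_h=0$.
\end{proof}

Now let $M$ be any coalgebra, fix $e\in G(M)$, and set
$$P=\{u\in M\mid \Delta(u)=u\otimes e+e\otimes u\}.$$
The counit axiom gives $\varepsilon(P)=0$, and clearly $de\in P$ for every coderivation $d$.
Let $\Delta_n:M\to M^{\otimes n}$ be the iterated coproduct, so that $\Delta_0=\varepsilon$,
$\Delta_1=\id$ and $\Delta_2=\Delta$. Define
\begin{align}
\delta_n=\pi^{\otimes n}\Delta_n\quad\text{for }n\in\N,\qquad\text{where }\pi(v)=v-\varepsilon(v)e.
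\end{align}
Note that $\pi$ kills $e$, fixes the elements of $P$, and has image $\ker\varepsilon$.

\begin{lemm}\label{leibniz}
For any coderivations $d_1,\dots,d_k$ of $M$,
$$\delta_n(d_1\cdots d_k e)=
\begin{cases}
0&\text{if }k<n,\\
\sum_{\sigma\in S_n}d_{\sigma(1)}e\otimes\cdots\otimes d_{\sigma(n)}e&\text{if }k=n.
\end{cases}$$
\end{lemm}

\begin{proof}
For $n=0$ this says $\varepsilon(e)=1$. For $n\ge 1$, iterating the definition of a coderivation gives
$\Delta_nd=(d^{[1]}+\cdots+d^{[n]})\Delta_n$, where $d^{[j]}$ is $d$ acting on the $j$th factor.
Hence $\Delta_n(d_1\cdots d_ke)$ is the sum over all ways of distributing $d_1,\dots,d_k$, in their given
order, among the $n$ factors of $e\otimes\cdots\otimes e$. As $\pi(e)=0$, a term can survive
$\pi^{\otimes n}$ only if every factor receives an operator. This is impossible for $k<n$. For $k=n$ each
factor receives exactly one, and $\pi(d_ie)=d_ie$.
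\end{proof}

For a vector space $U$, let $S^n(U)$ be the $n$th symmetric power and let $\Sigma^n(U)\subset U^{\otimes n}$
be the space of symmetric tensors. The symmetrization map
\begin{align}\label{sym}
s_n:\ S^n(U)\to\Sigma^n(U);\quad
u_1\cdots u_n\mapsto\sum_{\sigma\in S_n}u_{\sigma(1)}\otimes\cdots\otimes u_{\sigma(n)}
\end{align}
is bijective, its inverse being $1/n!$ times the natural projection.

\begin{lemm}\label{top}
Assume that $M$ is cocommutative, and let $v\in M_e$.

(1) We have $\delta_n(v)=0$ for all large $n$.

(2) If $n\ge1$ and $\delta_{n+1}(v)=0$, then $\delta_n(v)\in\Sigma^n(P)$.
\end{lemm}

\begin{proof}
(1) Choose a finite-dimensional subcoalgebra $N\subset M_e$ containing $v$ and $e$. The maximal ideals of
the commutative algebra $N^*$ are the annihilators of the simple subcoalgebras of $N$. So
$\mathfrak m=\{f\in N^*\mid f(e)=0\}$ is the only one, and $\mathfrak m^n=0$ for large $n$.
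For such $n$ and any $f_1,\dots,f_n\in N^*$, we have $f_i\pi\in\mathfrak m$ and therefore
$$(f_1\otimes\cdots\otimes f_n)\delta_n(v)=\big((f_1\pi)\cdots(f_n\pi)\big)(v)=0.$$

(2) For $u\in\ker\varepsilon$ we have $\delta_2(u)=\Delta(u)-u\otimes e-e\otimes u$, so the kernel of
$\delta_2$ on $\ker\varepsilon$ is $P$. By coassociativity and the equality $\delta_2\pi=\delta_2$, applying
$\delta_2$ to any one factor of $\delta_n(v)\in(\ker\varepsilon)^{\otimes n}$ gives $\delta_{n+1}(v)=0$. Thus
$$\delta_n(v)\in\bigcap_{i=1}^n(\ker\varepsilon)^{\otimes(i-1)}\otimes P\otimes
(\ker\varepsilon)^{\otimes(n-i)}=P^{\otimes n}.$$
This tensor is symmetric because $M$ is cocommutative.
\end{proof}

\section{The vertex bialgebra of a vertex Lie algebra}

Our notation for vertex algebras is that of \cite{LL}. The vacuum vector is $\vac$, the \emph{modes} of $u$
are the coefficients of $Y(u,x)=\sum_{m\in\Z}u_mx^{-m-1}$, and $\D u=u_{-2}\vac$, so that
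$Y(\D u,x)=\frac{d}{dx}Y(u,x)$. We need the following standard identities:
\begin{align}
&u_{-1}\vac=u,\qquad u_j\vac=0,\qquad u_{-j-1}=\tfrac1{j!}(\D^ju)_{-1}\quad\text{for }j\in\N,\label{vacuum}\\
&[u_m,v_n]=\sum_{j\ge0}\binom mj(u_jv)_{m+n-j},\label{commutator}\\
&(u_mv)_n=\sum_{j\ge0}(-1)^j\binom mj\big(u_{m-j}v_{n+j}-(-1)^mv_{m+n-j}u_j\big).\label{iterate}
\end{align}
By (\ref{iterate}), the vertex subalgebra $\langle A\rangle$ generated by a subset $A$ is spanned by the
\emph{monomials} $a^1_{m_1}\cdots a^k_{m_k}\vac$ with $k\in\N$, $a^i\in A$ and $m_i\in\Z$.
We call $k$ the \emph{length} of the monomial.

A \emph{vertex bialgebra} is a vertex algebra $V$ with a coalgebra structure for which
$\Delta:V\to V\otimes V$ and $\varepsilon:V\to\C$ are morphisms of vertex algebras. Here
$Y(u\otimes v,x)=Y(u,x)\otimes Y(v,x)$. In particular $\vac\in G(V)$. We always apply Section 2 with
$e=\vac$, and we write $P(V)$ for the space $P$ of \emph{primitive} elements.

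A \emph{vertex Lie algebra} is a vector space with an operator $\D$ and products $a_jb$ for $j\in\N$,
subject to the axioms of \cite{P}, which we shall not need explicitly. Morphisms are the linear maps
preserving these operations. A subspace of a vertex algebra that is closed under them is a vertex Lie
algebra, called a \emph{vertex Lie subalgebra}. The next statement introduces the object $\CV_C$ that appears
in the theorem. Part (1) is from \cite{P}. Part (2) is a formal consequence of (1), given in
\cite[Example 4.4]{L}.

\begin{prop}\label{envelope}
Let $C$ be a vertex Lie algebra.

(1) There is a vertex algebra $\CV_C$, containing $C$ as a vertex Lie subalgebra and generated by it, such
that every vertex Lie algebra morphism from $C$ to a vertex algebra extends uniquely to a vertex algebra
morphism on $\CV_C$.

(2) The extensions of $a\mapsto a\otimes\vac+\vac\otimes a$ and $a\mapsto0$ make $\CV_C$ a cocommutative
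vertex bialgebra.
\end{prop}

Let $F_n\subset\CV_C$ be the span of the monomials of length at most $n$ in elements of $C$, and set
$F_{-1}=0$. Then $\CV_C=\bigcup_nF_n$.

\begin{lemm}\label{span}
For every $n\in\N$ there is a surjective linear map
$$\mu_n:\ S^n(C)\to F_n/F_{n-1};\quad a^1\cdots a^n\mapsto a^1_{-1}\cdots a^n_{-1}\vac+F_{n-1}.$$
\end{lemm}

\begin{proof}
By (\ref{commutator}), the class modulo $F_{n-1}$ of a monomial of length $n$ does not depend on the order
of its modes. So $\mu_n$ is well defined. If one of the modes has nonnegative index, we move it next to
$\vac$ and find that the class is zero. Otherwise (\ref{vacuum}) rewrites every mode as $b_{-1}$ with
$b\in C$, and the class lies in the image of $\mu_n$.
\end{proof}

\section{The structure theorem for cocommutative vertex bialgebras}

We first record two facts that hold in every vertex bialgebra. The second assertion of the next lemma is
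also in \cite[Proposition 3.2]{BG} and \cite[Proposition 4.8]{HLX}.

\begin{lemm}\label{modes}
Let $V$ be a vertex bialgebra. Then $a_m$ is a coderivation for all $a\in P(V)$ and $m\in\Z$, and $P(V)$ is a
vertex Lie subalgebra of $V$.
\end{lemm}

\begin{proof}
For $v\in V$ we have $\Delta(a_mv)=\Delta(a)_m\Delta(v)=(a_m\otimes\id+\id\otimes a_m)\Delta(v)$.
Taking $v=\vac$ and $m=-2$ gives $\D a\in P(V)$. Taking $v\in P(V)$ and $m\ge0$ gives $a_mv\in P(V)$,
because $a_m\vac=0$.
\end{proof}

\begin{prop}\label{key}
Let $V$ be a vertex bialgebra, $C$ a vertex Lie subalgebra of $P(V)$, and $\psi:\CV_C\to V$ the vertex
algebra morphism extending the inclusion. Then for every $n\in\N$, the map $\delta_n\psi$ vanishes on
$F_{n-1}$ and induces a bijection from $F_n/F_{n-1}$ onto $\Sigma^n(C)$.
\end{prop}

\begin{proof}
The map $\psi$ sends a monomial to the same monomial formed in $V$, where its modes are coderivations.
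By Lemma \ref{leibniz}, $\delta_n\psi$ vanishes on $F_{n-1}$ and (\ref{intro-formula}) holds. The latter says
that the composite
$$S^n(C)\xrightarrow{\ \mu_n\ }F_n/F_{n-1}\xrightarrow{\ \delta_n\psi\ }V^{\otimes n}$$
is the map $s_n$ of (\ref{sym}), which is injective with image $\Sigma^n(C)$. As $\mu_n$ is surjective, the
second arrow is also injective with image $\Sigma^n(C)$.
\end{proof}

We can now prove \cite[Theorem 4.13]{HLX}.

\begin{theo}\label{main}
Let $V$ be a cocommutative vertex bialgebra, so that
$$V=\bigoplus_{g\in G(V)}V_g.$$
Then $V_{\vac}=\langle P(V)\rangle$ is a vertex subbialgebra, and the vertex algebra morphism
$\psi:\CV_{P(V)}\to V$ extending the inclusion of $P(V)$ is an isomorphism of vertex bialgebras onto
$V_{\vac}$. Moreover, every $V_g$ is a submodule of $V$ for the vertex algebra $V_{\vac}$.
\end{theo}

\begin{proof}
\emph{The components.} By Lemmas \ref{modes} and \ref{stable}, each $V_g$ is preserved by the modes of the
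elements of $P(V)$. By (\ref{iterate}) it is then preserved by the modes of all elements of
$\langle P(V)\rangle$, that is, it is a $\langle P(V)\rangle$-submodule. In particular $u=u_{-1}\vac$ lies in
$V_{\vac}$ for $u\in\langle P(V)\rangle$. Hence $\psi(\CV_{P(V)})=\langle P(V)\rangle\subset V_{\vac}$.

\emph{Injectivity.} A nonzero $w\in\CV_{P(V)}$ lies in $F_n\setminus F_{n-1}$ for some $n\in\N$.
Then $\delta_n\psi(w)\ne0$ by Proposition \ref{key}.

\emph{Surjectivity.} By Lemma \ref{top}(1), it suffices to show by induction on $n\in\N$ that every
$v\in V_{\vac}$ with $\delta_{n+1}(v)=0$ lies in the image of $\psi$. If $n=0$, then $v=\varepsilon(v)\vac$.
If $n\ge1$, then $\delta_n(v)\in\Sigma^n(P(V))$ by Lemma \ref{top}(2). So Proposition \ref{key} gives
$w\in F_n$ with $\delta_n(v-\psi(w))=0$, and the induction hypothesis applies to $v-\psi(w)\in V_{\vac}$.

Thus the subcoalgebra $V_{\vac}$ equals the vertex subalgebra $\langle P(V)\rangle$. Finally, $\Delta\psi$
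and $(\psi\otimes\psi)\Delta$ are vertex algebra morphisms that agree on the generating set $P(V)$, so they
are equal. Likewise $\varepsilon\psi=\varepsilon$. Hence $\psi$ is a morphism of coalgebras.
\end{proof}

\begin{remark}
For an abstract vertex Lie algebra $C$, the injectivity of the canonical map $C\to\CV_C$ in
Proposition \ref{envelope} is usually deduced from the P-B-W theorem. For $C=P(V)$ it is automatic, since the
composite of this map with $\psi$ is the inclusion of $P(V)$ in $V$. So the P-B-W theorem does not enter
Theorem \ref{main} by this route either. In fact, the proof of Proposition \ref{key} shows that every $\mu_n$
is bijective, which is the P-B-W theorem for $\CV_{P(V)}$.
\end{remark}

We end with two known consequences of the theorem. The first is due to \cite{BG}; see also
\cite[Corollary 4.16 and Remark 4.17]{HLX}.

\begin{coro}
The functors $C\mapsto\CV_C$ and $V\mapsto P(V)$ are mutually quasi-inverse equivalences between vertex Lie
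algebras and cocommutative connected vertex bialgebras.
\end{coro}

\begin{proof}
If $V$ is cocommutative and connected, then $V=V_{\vac}\simeq\CV_{P(V)}$. Conversely, $\CV_C$ is generated by
primitive elements, so it is connected by Theorem \ref{main}. A primitive element $w$ of $\CV_C$ satisfies
$\delta_n(w)=0$ for all $n\ge2$. Proposition \ref{key}, with $V=\CV_C$ and $\psi=\id$, therefore gives
$w\in F_1=\C\vac+C$. As $\varepsilon(w)=0$, we get $w\in C$. Thus $P(\CV_C)=C$. Both identifications are
natural, as one checks on generators.
\end{proof}

The second is \cite[Theorem 4.19]{HLX}. We include it for completeness, and its deduction from
Theorem \ref{main} follows that paper. The \emph{center} of a vertex algebra $V$ is
$Z=\{z\in V\mid z_j=0\text{ for }j\in\N\}$. By (\ref{commutator}) and (\ref{iterate}), the modes of $z\in Z$
commute with all modes, and
\begin{align}\label{central}
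Y(z_{-1}v,x)=Y(z,x)Y(v,x)\quad\text{for }v\in V.
\end{align}
Hence $Z$ is a commutative associative algebra under $zz'=z_{-1}z'$, with derivation $\D$, and
$(zz')_{-1}=z_{-1}z'_{-1}$.

\begin{coro}
Let $V$ be a cocommutative vertex bialgebra. Assume that $G(V)\subset Z$ and that $G(V)$ is a group under
the product of $Z$. Then $\phi(g)=g^{-1}\D g$ lies in $P(V)$, and $\phi(gh)=\phi(g)+\phi(h)$. The map
$$\CV_{P(V)}\otimes\C[G(V)]\to V;\quad v\otimes g\mapsto g_{-1}\psi(v)$$
is a coalgebra isomorphism, under which
$$Y(u\otimes g,x)(v\otimes h)=\exp\Big(\sum_{n\ge1}\frac1n\phi(g)_{-n}x^n\Big)Y(u,x)v\otimes gh.$$
\end{coro}

\begin{proof}
Let $g\in G(V)$. Since $Y(g,x)$ is a power series, the constant term of
$\Delta Y(g,x)=(Y(g,x)\otimes Y(g,x))\Delta$ reads $\Delta g_{-1}=(g_{-1}\otimes g_{-1})\Delta$.
Also $\varepsilon g_{-1}=\varepsilon$. So $g_{-1}$ is a coalgebra automorphism of $V$, with inverse
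$(g^{-1})_{-1}$. It sends $\vac$ to $g$, and hence $V_{\vac}$ onto $V_g$. With Theorem \ref{main}, this gives
the coalgebra isomorphism.

Applying $(g^{-1})_{-1}$ to both factors of $\Delta(\D g)=\D g\otimes g+g\otimes\D g$ shows that $\phi(g)$ is
primitive. The additivity of $\phi$ is the Leibniz rule in $Z$. From $\D g=\phi(g)g$ and (\ref{central}) we get
$\frac d{dx}Y(g,x)=Y(\phi(g),x)Y(g,x)$. All the coefficients here commute and $Y(g,0)=g_{-1}$, so
$$Y(g,x)=\exp\Big(\sum_{n\ge1}\frac1n\phi(g)_{-n}x^n\Big)g_{-1}.$$
The last formula of the statement now follows from (\ref{central}) with $z=g$.
\end{proof}

\end{document}
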